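# Counting $t$-stack-sortable permutations of bounded breadth

Claude

*Autonomous unpublished manuscript*

## Abstract

The breadth of a permutation is the least number of right-to-left minima that must be chosen so that every letter which is not a right-to-left minimum forms an inversion with one of them. For all fixed $t$ and $b$, we count the $t$-stack-sortable permutations of breadth at most $b$ in polynomial time. In particular, we count those with any fixed number of right-to-left minima; for $t\ge4$ this was known only for one minimum. We also prove, for every $t$, that Bóna's log-convexity conjecture holds up to a factor $1-O(1/n)$, and that the ratio of consecutive numbers of $t$-stack-sortable permutations converges.

# Chapter 1. Introduction

Sorting with a stack goes back to Knuth [5]. We work with the deterministic version introduced by West [7]. A word with distinct letters is read from left to right. Each letter sends all smaller letters of the stack to the output, top first, and then takes its place on the stack. At the end the stack is emptied. Equivalently:

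**Definition 1.0.1.** The operation $S$ fixes the empty word. If $m$ is the largest letter of $\pi=\alpha m\beta$, then
$$S(\pi)=S(\alpha)S(\beta)m.$$
A permutation $\pi$ of $[n]$ is *$t$-stack-sortable* if $S^t(\pi)$ is the identity. We write $W_t(n)$ for the number of these permutations.

Knuth found that $W_1(n)$ is the Catalan number. Zeilberger [9] proved West's conjecture that
$$W_2(n)=\frac{2(3n)!}{(n+1)!\,(2n+1)!}.$$
Xu [8] extended both results to $r$-permutations counted by descents. For three stacks, Xu wrote down an infinite system of functional equations and left it unsolved. Defant [3] later found a recurrence that computes $W_3(n)$ in polynomial time. No polynomial-time method is known for any $t\ge4$.

For general $t$, Zhang [10] counted in polynomial time the $t$-stack-sortable permutations that end in their least letter, that is, those with a single right-to-left minimum. Zhang's tool is a hook formula for certain tableaux, and this is the work closest to ours.

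Bóna conjectured that the sequence $(W_t(n))_{n\ge1}$ is log-convex for every $t$ (see [3]). This would imply that $W_t(n+1)/W_t(n)$ converges.

## 1.1. The breadth of a permutation

A letter is a *right-to-left minimum* if it is smaller than all letters after it. If these letters of $\pi$ are $m_1<\dots<m_k$, then
$$\pi=\beta_1m_1\,\beta_2m_2\cdots\beta_km_k, \tag{1.1.1}$$
where every letter of $\beta_c$ exceeds $m_c$. We call the words $\beta_c$, which may be empty, the *segments* of $\pi$.

**Definition 1.1.1.** A set $M$ of right-to-left minima *covers* $\pi$ if every letter of every segment has a smaller element of $M$ to its right. The *breadth* of $\pi$ is the least size of a covering set.

**Example 1.1.2.** The permutation $5613742$ has segments $56$ and $374$. It is covered by $\{2\}$, so its breadth is 1. The permutation $214365$ has breadth 3.

**Remark 1.1.3.** The breadth is at most $k$, but a permutation of breadth 1 can have any number of right-to-left minima. We will see in Section 2.4 that a permutation of breadth $b$ contains the pattern $2\,1\,4\,3\cdots(2b)(2b-1)$.

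Our main result is the following.

**Theorem 1.1.4.** *Let $n\ge2$ and $1\le t,b,k\le n$. The number of $t$-stack-sortable permutations of $[n]$ with $k$ right-to-left minima and breadth at most $b$ can be computed in time $n^{O(bt^2)}$, where the implied constant is absolute.*

Taking $b=k$ gives:

**Corollary 1.1.5.** *For fixed $t$ and $k$, the $t$-stack-sortable permutations of $[n]$ with $k$ right-to-left minima can be counted in polynomial time.*

The difficulty that is absent when $k=1$ is that a segment disturbs the letters which earlier segments have left on the stacks. These letters can be arranged in exponentially many ways. We show that the effect of a segment on them is described by $t$ numbers.

Our second result concerns all $t$-stack-sortable permutations.

**Theorem 1.1.6.** *For every $t\ge1$ there is a constant $C$ such that*
$$W_t(n-1)\,W_t(n+1)\ge\Bigl(1-\frac Cn\Bigr)W_t(n)^2\qquad(n\ge2).$$
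*Moreover, $W_t(n+1)/W_t(n)$ converges to $\lim_n W_t(n)^{1/n}$.*

Both theorems fall short of the problems that motivate them. We do not compute $W_t(n)$ itself in polynomial time, and we do not remove the factor $1-C/n$.

# Chapter 2. Permutations of bounded breadth

## 2.1. Stacks in series

Take stacks numbered $1,2,3,\dots$, each increasing from top to bottom. When a letter $x$ *arrives* at stack $j$, it expels the smaller letters of that stack, top first, and is then placed on top. Each expelled letter arrives at once at stack $j+1$, where the same rule applies. In *step* $p$ we read the $p$th letter of the input, which arrives at stack 1.

The motion of a letter is never affected by smaller letters. In the next two lemmas, the stacks need not be empty at the start.

Let $\ell_v(p)$ be the largest $j$ such that a letter greater than $v$ arrives at stack $j$ during step $p$, or 0 if there is none. We call it a *level*. It is positive exactly when the $p$th letter is greater than $v$.

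**Lemma 2.1.1.**

(a) *During one step, the letters arriving at any given stack arrive in increasing order.*

(b) *Let $x$ lie on stack $j$ before step $p$. If $\ell_x(p)<j$, then $x$ does not move in this step. Otherwise it ends the step on stack $\ell_x(p)+1$.*

(c) *If $x$ is read or moves in step $p$, then $\ell_{x-1}(p)=\ell_x(p)+1$. Otherwise $\ell_{x-1}(p)=\ell_x(p)$.*

*Proof.* Only one letter arrives at stack 1. Suppose that $y_1<y_2<\cdots$ arrive at stack $j$. Each $y_i$ expels letters smaller than $y_i$ in increasing order, and afterwards all letters on the stack are at least $y_i$. So the whole sequence of expelled letters is increasing, and (a) follows by induction on $j$.

A letter arrives at stack $i+1$ only when a larger one arrives at stack $i$. Hence letters greater than $x$ arrive at exactly the stacks $1,\dots,\ell_x(p)$. If $\ell_x(p)<j$, nothing expels $x$. Otherwise $x$ is expelled. By (a), at each stack it reaches, it comes before any larger letter that arrives there in this step. So it is expelled from stack $i$ exactly when $i\le\ell_x(p)$. This is (b).

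Part (c) follows from (b) and the fact that $\ell_x(p)=0$ when $x$ is read in step $p$. ∎

**Lemma 2.1.2.** *Let $J$ be an interval of steps, let $x$ lie on stack $j$ just before $J$, and let $L=\max_{p\in J}\ell_x(p)$.*

(a) *The letter $x$ moves at exactly those $p\in J$ for which $\ell_x(p)$ is at least $j$ and exceeds all earlier levels $\ell_x$ in $J$. Thus $x$ moves during $J$ if and only if $L\ge j$, and then it ends on stack $L+1$.*

(b) *The letters that are on the stacks before $J$ and move during $J$ end on different stacks.*

*Proof.* Part (a) is repeated use of Lemma 2.1.1(b). Suppose that $x$ moves and $x'<x$. Then $\max_{p\in J}\ell_{x'}(p)\ge L+1$. So if $x'$ moves, it ends beyond stack $L+1$. ∎

The next lemma is a form of Zhang's reduction of sortability to words ending in their least letter [10].

**Lemma 2.1.3.** *Read the permutation* (1.1.1), *starting with empty stacks. It is $t$-stack-sortable if and only if, for each $c$, no letter greater than $m_c$ lies beyond stack $t$ just before $m_c$ is read.*

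*Proof.* After $\pi$, read the letters $n+1,\dots,n+t$. This removes the letters of $\pi$ from stacks $1,\dots,t$ in turn. So these letters arrive at stack $t+1$ in the order $S^t(\pi)$, and the condition is clearly necessary.

Suppose the condition holds. Let $x<y\le n$, and let $y$ arrive at stack $t+1$ in step $p$. The letter read in step $p$ is larger than $y$, so it is not $x$. If $x$ were read later, the first right-to-left minimum at or after $x$ would violate the condition. So $x$ was read earlier.

Either $x$ is already beyond stack $t$ before step $p$, or it arrives at stack $t+1$ in step $p$, because $\ell_x(p)\ge t+1$. In the second case it arrives before $y$, by Lemma 2.1.1(a). ∎

## 2.2. The tableau of a segment

**Definition 2.2.1.** A *tableau* $T$ is a finite, possibly empty, sequence of nonempty left-justified rows of positive integers, some of which are starred. The rows may have any lengths. We require the following.

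1. Each row strictly decreases from left to right. Each column strictly decreases from top to bottom, missing cells being skipped.
2. A starred entry differs from all other entries, and it stands immediately to the right of the top entry of a column.

The *width* of $T$ is the length of its longest row. We write $h_j(T)$ for the top entry of column $j$, with $h_j(T)=0$ if the column is empty.

A starred entry is itself the top entry of its column. The nonzero numbers $h_1(T),h_2(T),\dots$ strictly decrease.

**Definition 2.2.2.** Consider an unstarred entry in row $i$ and column $j+1$, where $j\ge1$. Let $i_0$ be the last row above row $i$ of length at least $j$, or 0 if there is none. The *hook* of the entry is the number of unstarred entries that lie in rows $i_0+1,\dots,i$ and in columns $1,\dots,j$. The *weight* $\operatorname{wt}(T)$ is the product of all hooks.

Now fix the contents of the stacks, a number $m$, and a set $V$ of letters greater than $m$ that are not on the stacks. Call a letter *old* if it is on the stacks and greater than $m$. Let $j(x)$ be the stack of the old letter $x$.

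We call a tableau $T$ *compatible* with these data if:

- its unstarred entries are the letters of $V$, each occurring once;
- each starred entry $x$ is old and lies in a column greater than $j(x)$;
- each old letter $x$ not in $T$ satisfies $x>h_{j(x)}(T)$.

**Theorem 2.2.3.** *To each ordering $\beta$ of $V$ one can assign a compatible tableau $T(\beta)$ with the following properties.*

(a) *After $\beta$ is read, every entry in column $j$ of $T(\beta)$ lies on stack $j$, and the old letters not in $T(\beta)$ have not moved.*

(b) *Each compatible tableau $T$ is assigned to exactly $\operatorname{wt}(T)$ orderings.*

*Proof.* We treat the old letters and the letters of $V$ together, in decreasing order. When we come to $x$, we know the relative order of the letters of $\beta$ greater than $x$. Let $\lambda$ be the word formed by the levels $\ell_x(p)$ at the positions of these letters. All other positions have level 0. Lemmas 2.1.1(c) and 2.1.2(a) tell us how $\lambda$ changes when $x$ is treated.

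Cut $\lambda$ into *blocks* after each term that is at least as large as all later terms. The *level* of a block is its last term. The levels of the blocks weakly decrease, and the other terms of a block are smaller than its last term.

Call a row of a tableau *open* if no lower row is longer. We build the tableau so that the following remains true:

> (∗) The blocks correspond in order to the open rows. The level of a block is the length of its row. The size of a block is the number of unstarred entries in the rows after the preceding open row, down to and including its own row.

At the start both $\lambda$ and the tableau are empty. There are three cases.

*Case 1: $x\in V$, and $x$ follows all larger letters of $\beta$.* Then $x$ stays on stack 1, and a term 1 is appended to $\lambda$. We add a new bottom row consisting of $x$.

*Case 2: $x\in V$, and $x$ is inserted immediately before a position in a block $B$ of level $j$.* There are $|B|$ such places. A new term 1 appears, and the strict left-to-right maxima of the part of $\lambda$ after it increase by 1. The last of these maxima is the last term of $B$, which becomes $j+1$. The others become at most $j$. The letter $x$ ends on stack $j+1$.

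So $B$, the new term, and all earlier blocks of level $j$ merge into one block of level $j+1$. We append $x$ to the row of $B$. The rows that cease to be open are exactly the earlier open rows of length $j$, so (∗) is preserved.

*Case 3: $x$ is old.* Let $L$ be the largest term of $\lambda$, or 0 if $\lambda$ is empty. If $L<j(x)$, nothing changes. Otherwise $x$ ends on stack $L+1$. The last term of the first block becomes $L+1$, its other terms remain at most $L$, and the other blocks do not change. We append $x$, starred, to the first open row. This is the first row of length $L$, so $x$ stands to the right of the top entry of column $L$. Again (∗) is preserved.

Entries are added only in a new bottom row or at the end of an open row. Therefore each column is filled from top to bottom, and we obtain a tableau $T(\beta)$. In Case 3, the inequality $L\ge j(x)$ is equivalent to $h_{j(x)}(T(\beta))>x$. Hence $T(\beta)$ is compatible, and (a) holds.

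To prove (b), let $T$ be compatible. Suppose that the entries of $T$ greater than $x$ have been produced. We count the ways of treating $x$ that agree with $T$.

If $x$ is in column 1, it begins the next row, and Case 1 gives one way.

Suppose $x$ is unstarred, in row $i$ and column $j+1$. Row $i$ now has length $j$. It is open, because the lower entries of column $j+1$ are smaller than $x$. All entries of $T$ in the first $i$ rows and first $j$ columns exceed $x$, so they are present. The preceding open row is therefore the row $i_0$ of Definition 2.2.2. By (∗), the number of ways in Case 2 is the hook of $x$.

If $x$ is old and not in $T$, column $j(x)$ is still empty, and Case 3 does nothing.

If $x$ is starred in column $j+1$, the present width is $j$, and $j\ge j(x)$. Case 3 puts $x$ to the right of $h_j(T)$, as required.

Multiplying these numbers gives $\operatorname{wt}(T)$. ∎

**Remark 2.2.4.** When there are no old letters, the tableaux and the hook formula are Zhang's [10]. The starred entries and the compatibility conditions are what we have added.

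**Example 2.2.5.** Let $\pi=5613742$. The first segment has the one-row tableau $6\ 5$, so it leaves 6 on stack 1 and 5 on stack 2. The second segment, with $m=2$, has the tableau
$$\begin{matrix}7&6^*&5^*&3\\4&&&\end{matrix}$$
of weight 1. By Lemma 2.1.3, $\pi$ needs four passes. Indeed, its successive images are $5136247$, $1352467$, $1324567$ and $1234567$.

## 2.3. Joining the tableaux

Compatibility refers to the entire contents of the stacks, which are too large to store. We therefore restate it from right to left, keeping only what the later segments demand of the earlier ones.

Consider a sequence $(T_1,m_1,\dots,T_k,m_k)$ of tableaux of width at most $t$ and positive integers. Suppose that each starred entry is given an *origin*, which is a positive integer smaller than its column number. For $0\le c\le k$ and $1\le j\le t$, put
$$F_j^c=\bigcup_{d>c}\bigl(m_d,\,h_j(T_d)\bigr).$$
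These are open real intervals, taken to be empty when $h_j(T_d)=0$.

Let $R^c$ be the set of pairs $(x,j)$ such that the first of $T_{c+1},\dots,T_k$ that contains $x$ has it starred, with origin $j$. We call these pairs *requests*. Then $F_j^k=R^k=\emptyset$, and
$$F_j^{c-1}=F_j^c\cup\bigl(m_c,h_j(T_c)\bigr), \tag{2.3.1}$$
$$R^{c-1}=\{(x,j)\in R^c:x\notin T_c\}\ \cup\ \{(x,j):x\text{ is starred in }T_c\text{ with origin }j\}. \tag{2.3.2}$$

**Definition 2.3.1.** Such a sequence, with its origins, is a *scheme* if the following hold for all $c$.

- **(S1)** We have $m_1<\dots<m_k$, and all entries of $T_c$ exceed $m_c$.
- **(S2)** Let $x$ be an entry in column $j$ of $T_c$. If $R^c$ contains a request for $x$, that request is $(x,j)$. Otherwise $x\notin F_j^c$.
- **(S3)** If $(x,j)\in R^c$ and $x\notin T_c$, then $x>h_j(T_c)$.
- **(S4)** $R^0=\emptyset$.

Its *weight* is $\prod_c\operatorname{wt}(T_c)$. Its *size* is $k$ plus the number of unstarred entries. A scheme of size $n$ is *standard* if the $m_c$ and the unstarred entries together are $1,\dots,n$, each occurring once.

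Conditions (S2) and (S4) have the following consequence:

> (∗∗) Every starred entry $x$ of a scheme occurs in an earlier tableau. In the last such tableau, the column of $x$ is the origin of that starred entry.

**Theorem 2.3.2.** *Fix $m_1,\dots,m_k$ and sets $V_1,\dots,V_k$. The number of $t$-stack-sortable permutations* (1.1.1) *in which $\beta_c$ has letter set $V_c$ equals the total weight of the standard schemes that have these $m_c$ and in which $T_c$ has unstarred entries $V_c$.*

*Proof.* Given a permutation (1.1.1), apply Theorem 2.2.3 to its segments in turn, using $m=m_c$ for $\beta_c$. This gives tableaux $T_1,\dots,T_k$. Reading a right-to-left minimum moves no larger letter. So after $\beta_c$, each letter greater than $m_c$ that has been read lies on the stack given by its last column in $T_1,\dots,T_c$.

By Lemma 2.1.3, the permutation is $t$-stack-sortable exactly when every $T_c$ has width at most $t$. By Theorem 2.2.3(b), each sequence of successively compatible tableaux arises from $\prod_c\operatorname{wt}(T_c)$ permutations. It remains to identify these sequences with the standard schemes.

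Take a successively compatible sequence of width at most $t$. As the origin of a starred entry, take the stack it occupied before that segment. Then (S1) and (S4) are clear. If $(x,j)\in R^c$, then $x$ lies on stack $j$ after $\beta_c$. This gives (S3) and the first part of (S2).

Suppose $x$ is in column $j$ of $T_c$ and is not requested. Then it occurs in no later tableau. Compatibility gives $x>h_j(T_d)$ for every $d>c$ with $m_d<x$. Hence $x\notin F_j^c$, which is the rest of (S2).

Conversely, take a standard scheme. By (∗∗), the first occurrence of each entry is unstarred, and by standardness all its later occurrences are starred. Also by (∗∗), the origins are determined by the tableaux.

We check that $T_c$ is compatible with the contents left by $T_1,\dots,T_{c-1}$. By (∗∗), its starred entries are old and lie in columns greater than their stacks. Let $x>m_c$ be old and not in $T_c$. Suppose its last occurrence before $T_c$ is in column $j$ of $T_a$.

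- If $x$ occurs after $T_c$, then $(x,j)\in R^c$, and (S3) gives $x>h_j(T_c)$.
- Otherwise $R^a$ contains no request for $x$. Then (S2) gives $x\notin F_j^a$, and $F_j^a$ contains $(m_c,h_j(T_c))$. Since $x>m_c$ and $x\notin T_c$, we again have $x>h_j(T_c)$. ∎

## 2.4. The number of permutations of bounded breadth

We now prove Theorem 1.1.4 by means of four lemmas.

For a nonempty tableau $T_c$ of a scheme, let $y_c$ be its least unstarred entry. We *select* indices by the usual greedy rule for intervals. Start with $g=\infty$. For $c=k,k-1,\dots,1$, if $T_c$ is nonempty and $y_c<g$, select $c$ and replace $g$ by $m_c$.

**Lemma 2.4.1.** *In the scheme of a $t$-stack-sortable permutation, the number of selected indices is the breadth.*

*Proof.* If $\beta_c$ is nonempty and $c$ is not selected, the current $g$ is a later right-to-left minimum smaller than every letter of $\beta_c$. So the selected minima form a covering set. The intervals $[m_c,y_c]$ for selected $c$ are disjoint, and every covering set meets each of them. ∎

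The letters $y_cm_c$, for selected $c$, form the pattern mentioned in Remark 1.1.3.

Call a scheme *narrow* if, for every $c$, the sets $F_1^c,\dots,F_t^c$ have at most $bt^2$ connected components in total, and $|R^c|\le bt^2$.

**Lemma 2.4.2.** *The scheme of a $t$-stack-sortable permutation of breadth at most $b$ is narrow.*

*Proof.* Let $d_1<d_2<\cdots$ be the selected indices, and put $d_0=0$. The $i$th *group* consists of the segments $\beta_d$ with $d_{i-1}<d\le d_i$. There are at most $b$ groups, and the segments after the last group are empty. Fix the $i$th group and put $\theta=m_{d_i}$. All letters in its segments exceed $\theta$.

We first show that the tableaux of this group have, in total, at most $(t-1)^2$ entries smaller than $\theta$. During a segment $\beta_d$ of the group, call a letter $x$ *small* if it has been read and $m_d<x<\theta$. Every small letter was read before the group began. So the set of small letters can only shrink as we go through the group. By Lemma 2.1.3, all small letters lie on the first $t$ stacks.

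Suppose that a small letter moves in a step $p$ of $\beta_d$. Let $x$ be the largest small letter that does so. Then $\ell_x(p)=\ell_\theta(p)$, so $x$ started on a stack numbered at most $\ell_\theta(p)$. By Lemma 2.1.1(b), after this step all small letters lie beyond stack $\ell_\theta(p)$.

Thus the lowest stack occupied by a small letter strictly increases at such a step, and it never decreases. There are therefore at most $t-1$ such steps. By Lemma 2.1.2(b), each moves at most $t-1$ small letters. An entry of $T_d$ smaller than $\theta$ is a small letter that moves during $\beta_d$, so the claim follows.

For each $j$, the intervals $(m_d,h_j(T_d))$ of the group with $h_j(T_d)>\theta$ all contain $\theta+\frac12$. Every other nonempty interval ends at one of the entries just counted. So the group contributes at most
$$t+(t-1)^2\le t^2$$
components to $F_1^c,\dots,F_t^c$ together.

Finally, consider the requests in $R^c$ that come from tableaux of the group. At most $(t-1)^2$ of them are for letters smaller than $\theta$. For the others, let $J$ be the interval of steps from the start of the first segment of the group with index greater than $c$ to the end of $\beta_{d_i}$. The requested letters were read before $J$ and move during $J$. Those greater than $\theta$ end on different stacks among $2,\dots,t$, by Lemmas 2.1.2(b) and 2.1.3. So the group contributes at most $(t-1)^2+(t-1)\le t^2$ requests. ∎

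A recurrence cannot afford to remember which letters have been used. We avoid this by allowing repeated values, as one does in passing from linear extensions to the order polynomial [6].

Let $Z(N)$ be the total weight of the narrow schemes of size $n$ that have $k$ tableaux, at most $b$ selected indices, and all entries and all $m_c$ in $[N]$. These schemes need not be standard.

**Lemma 2.4.3.** *The number in Theorem 1.1.4 is*
$$\sum_{N=0}^n(-1)^{n-N}\binom nN Z(N).$$

*Proof.* The weight, and every condition in the definition of $Z(N)$, depends only on the relative order of the values. By (∗∗), every starred value also occurs unstarred, so a scheme of size $n$ uses at most $n$ different values. Hence
$$Z(N)=\sum_{i=0}^n z_i\binom Ni,$$
where $z_i$ is the total weight of the schemes in question whose set of values is exactly $[i]$. Those counted by $z_n$ are precisely the standard ones. By Theorem 2.3.2 and Lemmas 2.4.1 and 2.4.2, $z_n$ is the required number. Binomial inversion gives the formula. ∎

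**Lemma 2.4.4.** *For $N\le n$, the number $Z(N)$ can be computed in time $n^{O(bt^2)}$.*

*Proof.* We add the pairs $(T_c,m_c)$ for $c=k,\dots,1$. Just before adding $(T_c,m_c)$, we record the following *state*:

- the index $c$ and the size so far;
- the value $m_{c+1}$, where $m_{k+1}=\infty$;
- the number $g$ and the number of selected indices so far;
- the sets $F_1^c,\dots,F_t^c$ and $R^c$.

For each state we store the total weight of the partial schemes that lead to it. We discard states that violate narrowness, have size greater than $n$, or have more than $b$ selected indices. The number of remaining states is at most
$$(n+2)^5\,(tn^2+1)^{bt^2}\,(tn+1)^{bt^2}=n^{O(bt^2)}.$$

To leave a state, first choose $m_c<m_{c+1}$, the top entries $h_1,\dots,h_t$ of $T_c$, which of them are starred, and their origins. There are $n^{O(t)}$ choices. Then sum over the tableaux with these data by adding rows from top to bottom, as in [10]. During this inner summation we record:

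- the last entry of each column, or the fact that the column is empty;
- for each $j\le t$, the number $u_j$ of unstarred entries below the last row of length at least $j$, counting all rows if there is no such row;
- the number of unstarred entries, and the least of them;
- the set of requests in $R^c$ whose values have appeared.

There are $n^{O(t)}2^{bt^2}$ such records, and $n^{O(t)}$ candidates for the next row. The record and the chosen data suffice to check Definition 2.2.1 and the prescribed top entries. Conditions (S1) and (S2) are checked one entry at a time.

If the new row has an unstarred entry in column $j+1$, its hook is $u_j$ plus the number of unstarred entries among the first $j$ entries of that row. So the factor by which the weight changes is known, and so is the next record.

We may finish the tableau whenever all columns with $h_j>0$ are nonempty. At that point the record lets us check (S3) and apply the selection rule. Equations (2.3.1) and (2.3.2) then give the next state.

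Finally, $Z(N)$ is the sum of the weights of the states with $c=0$, size $n$ and $R^0=\emptyset$. All integers involved have a number of digits polynomial in $n$. ∎

Theorem 1.1.4 follows from Lemmas 2.4.3 and 2.4.4.

**Remark 2.4.5.** When $k=1$ there are no starred entries and no requests. The polynomial-time bound in that case is Zhang's theorem [10].

# Chapter 3. Parallel results

## 3.1. Inserting right-to-left minima

Lemma 2.1.3 also gives information about the unrestricted numbers. Fix $t$ and write $W(n)=W_t(n)$.

A direct sum of $t$-stack-sortable permutations is $t$-stack-sortable, so $W(m+n)\ge W(m)W(n)$. It is known that $W(n)\le(t+1)^{2n}$ [2, Theorem 3.4]. By Fekete's lemma there is a finite $\mu\ge1$ such that
$$W(n)^{1/n}\to\mu\qquad\text{and}\qquad W(n)\le\mu^n. \tag{3.1.1}$$

We follow the method that Kesten [4] introduced for self-avoiding walks. Atapour and Madras [1] applied it to pattern-avoiding permutations. The $t$-stack-sortable permutations are not closed under deleting letters, so we need a local change that preserves sortability in both directions.

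To *insert a minimum* before a letter $a$ means to put, immediately before $a$, a new letter whose value is just below the least letter at or after $a$. The letters are then renumbered.

**Lemma 3.1.1.** *Inserting a minimum does not change whether a permutation is $t$-stack-sortable.*

*Proof.* Let $z$ be the new letter, placed just below the right-to-left minimum $m$. The right-to-left minima are now the former ones together with $z$.

The conditions of Lemma 2.1.3 at minima before $z$ are unchanged. Those at minima after $z$ concern only letters greater than $z$, whose motion is unchanged. A letter that precedes and exceeds $z$ also precedes and exceeds $m$. So the condition at $z$ follows from the condition at $m$. ∎

A *bond* is a pair of adjacent letters $a,a+1$, in this order, that are both right-to-left minima. Let $e(\pi)$ be the number of bonds of $\pi$.

**Lemma 3.1.2.** *The average of $1/(e(\pi)+1)$ over the $t$-stack-sortable permutations of $[n]$ is $O(1/n)$.*

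*Proof.* Put $\delta=1/(64\mu^2)$ and $d=\lfloor\delta n\rfloor$. Let $A$ be the number of $t$-stack-sortable permutations of $[n]$ with at most $d$ bonds.

Take one of them and choose $d$ of its letters. Working from right to left, insert a minimum before each chosen letter, and then a second minimum before the first. Each inserted pair is a bond. Later insertions do not break it, because they take place to the left of both its letters.

One insertion creates at most two bonds. The result is therefore a $t$-stack-sortable permutation of $[n+2d]$ with at most $5d$ bonds. The original permutation and the chosen letters can be recovered once we know which bonds were inserted. Hence
$$A\binom nd\le2^{5d}\,W(n+2d)\le(32\mu^2)^d\mu^n.$$
Since $\binom nd\ge\delta^{-d}$, we get $A\le2^{-d}\mu^n$. By (3.1.1), the fraction $A/W(n)$ is exponentially small. Every other permutation has $1/(e(\pi)+1)\le1/(\delta n)$. ∎

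## 3.2. The ratio of consecutive terms

*Proof of Theorem 1.1.6.* Contracting all bonds of a permutation gives a permutation without bonds, which we call its *core*. By Lemma 3.1.1, a permutation is $t$-stack-sortable exactly when its core is.

If a core has $\rho$ right-to-left minima, the number of permutations with that core and with $e$ bonds is
$$B(e)=\binom{e+\rho-1}{e}.$$
Put $B(-1)=0$. For $e\ge1$,
$$\frac{B(e-1)B(e+1)}{B(e)^2}=\frac{e}{e+1}\cdot\frac{e+\rho}{e+\rho-1}\ge\frac e{e+1}.$$
Hence for all $e\ge0$,
$$\sqrt{B(e-1)B(e+1)}\ge B(e)\Bigl(1-\frac1{e+1}\Bigr).$$

Sum this over all $t$-stack-sortable cores of length at most $n$, taking $e$ to be $n$ minus the length of the core. The Cauchy–Schwarz inequality gives
$$\sqrt{W(n-1)W(n+1)}\ge W(n)-\sum_\pi\frac1{e(\pi)+1},$$
where $\pi$ runs over the $t$-stack-sortable permutations of $[n]$. Lemma 3.1.2 now gives the first assertion.

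Let $\varphi_n=W(n+1)/W(n)$, so that $\varphi_n\ge(1-C/n)\varphi_{n-1}$. Fix $0<\varepsilon<\frac12$ with $2C\varepsilon<1$, and put $s=\lfloor\varepsilon n\rfloor$. For large $n$ and $0\le i\le s$, iteration gives
$$\varphi_{n+i}\ge(1-2C\varepsilon)\varphi_n,\qquad \varphi_n\ge(1-2C\varepsilon)\varphi_{n-i}.$$
Therefore
$$(1-2C\varepsilon)\left(\frac{W(n)}{W(n-s)}\right)^{1/s}\le\varphi_n\le\frac1{1-2C\varepsilon}\left(\frac{W(n+s)}{W(n)}\right)^{1/s}.$$
By (3.1.1), both $s$th roots tend to $\mu$ as $n\to\infty$. Letting $\varepsilon\to0$ shows that $\varphi_n\to\mu$. ∎

# Chapter 4. Further remarks

Theorem 2.3.2 describes all $t$-stack-sortable permutations, with no restriction on breadth. The restriction is needed only in Lemma 2.4.2, to keep the number of states polynomial. Without it, the sets $F_j^c$ can have linearly many components, as they do for $2143\cdots(2b)(2b-1)$. A polynomial-time computation of $W_t(n)$ along these lines would have to sum over such sets without listing them. We do not know how to do this for $t\ge4$.
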